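\documentclass{article}
\usepackage[british]{babel}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newcommand{\mc}{\mathcal}
\newcommand{\R}{\mathbb R}
\newcommand{\T}{\mathbb T}
\renewcommand{\phi}{\varphi}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\title{Attracting Fixed Points of Self-Consistent Transfer Operators via Convex Combinations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of the theorem of Castorrini, Galatolo and Tanzi that the self-consistent transfer operator of weakly coupled $C^3$ expanding circle maps has an attracting fixed point in a cone of $C^2$ densities. If one density is a convex combination of a second density and a remainder, we show that the same holds for their images, with the weight of the remainder reduced by a fixed factor. This yields the fixed point, its regularity, exponential convergence in $C^1$, and contraction of the Hilbert metric. Only calculus and the completeness of $C^1$ and $C^2$ are used.
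\end{abstract}

\tableofcontents

\section{Introduction}

When infinitely many identical maps interact through a mean field, the distribution of their states evolves under a nonlinear map, the self-consistent transfer operator (STO). Its attracting fixed points are the equilibria that such a population can settle into.

For weakly coupled expanding maps, the study of these equilibria goes back to Keller \cite{K}; see also \cite{BKST}. Proofs of stability usually begin with a mixing theorem for linear operators and then control the nonlinearity. Galatolo \cite{G} combines Lasota--Yorke inequalities with convergence to equilibrium. S\'elley and Tanzi \cite{ST} use Birkhoff's theorem \cite{B,L} and estimate the quotients that define the Hilbert metric. Bahsoun and Korepanov \cite{BK}, who allow intermittent maps, use Schauder's theorem, memory loss for sequential systems, and a convolution inequality. Ahmad and Tanzi \cite{AT} use Schauder's theorem and the differential of the STO. The statement considered here is Theorem 4.1 of Castorrini, Galatolo and Tanzi \cite{CGT}. They compute the Gateaux differential of the STO, show that it preserves a cone and is continuous along segments, deduce that the STO preserves order, and conclude with Birkhoff's theorem.

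In this note a single step treats mixing and nonlinearity together. Suppose that $\phi=(1-t)\psi+t\xi$, where all three are probability densities in a suitable cone. The mean field is affine in the density, so for coupling strength $\delta$ the maps driven by $\phi$ and by $\psi$ differ by $O(|\delta|t)$. Meanwhile, expansion sends the remainder $t\xi$ into the cone with a margin proportional to $t$. For small $\delta$, half of this margin absorbs the difference between the maps, and the other half lets us move some mass from the remainder to the common part. Thus $t$ is replaced by $\theta t$ with $\theta<1$. We need no mixing theorem for the linear operators, no compactness argument, and no differential of the STO.

Extracting a common part from two densities is Doeblin's idea. For linear transfer operators of expanding maps it is the coupling method; see \cite{S,KKM}. Butkovsky \cite{Bu} balances such a gain against Lipschitz dependence on the state for nonlinear Markov chains. He works in total variation, where the Dirac kernels of deterministic maps have neither property. The cones below are those of \cite{CGT}, and Lemmas \ref{lem:pert} and \ref{lem:cones} are versions of standard estimates (compare \cite{BK,CGT,ST}), which we prove in full. Our contribution is the one-step argument of Proposition \ref{prop:main}, which replaces the rest of the proof. The examples with strong coupling or noise in \cite{CGT} are separate results and are not discussed.

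\section{Contraction of Nonlinear Maps on the Base of a Cone}

Let $X$ be a Banach space and let $\mc V\subset X$ be a convex cone, that is, a set closed under sums and positive multiples. Let $\ell$ be a linear functional that is strictly positive on $\mc V$. We assume that the \emph{base}
\[
B:=\{\phi\in\mc V:\ \ell(\phi)=1\}
\]
is closed, and that $\|\phi\|\le R$ for all $\phi\in B$. For $\psi\in B$ and $t\in(0,1]$, put
\[
B_t(\psi):=(1-t)\psi+tB .
\]
This is a closed subset of $B$ of diameter at most $2Rt$, and $B_1(\psi)=B$.

\begin{definition}[Hilbert metric]
For $\phi,\psi\in\mc V$, let $m(\phi,\psi):=\sup\{s>0:\phi-s\psi\in\mc V\}$, with $\sup\emptyset=0$, and
\[
d_{\mc V}(\phi,\psi):=-\log m(\phi,\psi)-\log m(\psi,\phi).
\]
\end{definition}

The value of $d_{\mc V}$ is unchanged when either argument is rescaled. For $\phi,\psi\in B$ and $s>0$, applying $\ell$ shows that
\begin{equation}\label{eq:order}
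\phi-s\psi\in\mc V\quad\Longleftrightarrow\quad s<1\ \text{ and }\ \phi\in B_{1-s}(\psi).
\end{equation}

\begin{proposition}\label{prop:main}
For each $\phi\in B$ let $P_\phi:X\to X$ be linear with $P_\phi B\subset B$, and put $\mc T\phi:=P_\phi\phi$. Let $K\subset B$ be nonempty with $\mc TK\subset K$. Suppose that, for some $r\in(0,R]$,
\begin{itemize}
\item[(A)] $P_\phi\xi+u\in\mc V$ whenever $\phi,\xi\in B$ and $\|u\|\le r$;
\item[(B)] $\|P_\phi\psi-P_\psi\psi\|\le rt/2$ whenever $\psi\in K$, $t\in(0,1]$ and $\phi\in B_t(\psi)$.
\end{itemize}
Then the following hold with $\theta:=1-r/(2R)$.
\begin{itemize}
\item[i)] $\mc T$ has a unique fixed point $\phi_*$ in $B$, and $\|\mc T^n\phi-\phi_*\|\le 2R\theta^n$ for all $\phi\in B$ and $n\ge0$.
\item[ii)] For all $\phi,\psi\in K$ and $n\ge1$,
\[
d_{\mc V}(\mc T\phi,\mc T\psi)\le\theta\,d_{\mc V}(\phi,\psi),\qquad
d_{\mc V}(\mc T^n\phi,\mc T^n\psi)\le-2\log(1-\theta^n).
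\]
\end{itemize}
\end{proposition}

\begin{proof}
We claim that
\begin{equation}\label{eq:key}
\mc T\big(B_t(\psi)\big)\subset B_{\theta t}(\mc T\psi)\qquad\text{for all }\psi\in K,\ t\in(0,1].
\end{equation}
Let $\phi=(1-t)\psi+t\xi$ with $\xi\in B$. By linearity of $P_\phi$,
\[
\mc T\phi=(1-\theta t)\,\mc T\psi+t\,(P_\phi\xi+u),\qquad
u:=\frac{1-t}{t}\,(P_\phi\psi-P_\psi\psi)-(1-\theta)\,\mc T\psi .
\]
By (B), $\|u\|\le r/2+(1-\theta)R=r$, so $P_\phi\xi+u\in\mc V$ by (A). Also $\ell(P_\phi\xi+u)=1-(1-\theta)=\theta$. Hence $P_\phi\xi+u\in\theta B$, which proves \eqref{eq:key}.

i) Fix $\psi\in K$ and let $E_n:=B_{\theta^n}(\mc T^n\psi)$, a closed set of diameter at most $2R\theta^n$. We have $E_0=B$, and $\mc TE_n\subset E_{n+1}$ by \eqref{eq:key}. Therefore
\begin{equation}\label{eq:trap}
\mc T^kB\subset\mc T^nB\subset E_n\qquad\text{for all }k\ge n.
\end{equation}
So $(\mc T^k\psi)_k$ is a Cauchy sequence, and its limit $\phi_*$ lies in every $E_n$. Then $\mc T\phi_*$ also lies in every $E_n$, whence $\mc T\phi_*=\phi_*$. For any $\phi\in B$, both $\mc T^n\phi$ and $\phi_*$ lie in $E_n$. This gives the estimate, and with it uniqueness.

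ii) If $s>0$ and $\phi-s\psi\in\mc V$, then \eqref{eq:order} and \eqref{eq:key} give
\[
m(\mc T\phi,\mc T\psi)\ge1-\theta(1-s)\ge s^\theta,
\]
where the last step is the concavity of $s\mapsto s^\theta$. Thus $m(\mc T\phi,\mc T\psi)\ge m(\phi,\psi)^\theta$. Likewise, \eqref{eq:order} and \eqref{eq:trap} give $m(\mc T^n\phi,\mc T^n\psi)\ge1-\theta^n$. Both bounds also hold with $\phi$ and $\psi$ exchanged. Taking logarithms and adding proves ii).
\end{proof}

\section{STOs of Coupled Maps and Their Dependence on the State}

Let $\T=\R/\mathbb Z$ and $\|w\|_{C^k}=\max_{0\le j\le k}\sup|w^{(j)}|$. Fix $H\in C^3(\T\times\T,\R)$ and a uniformly expanding $f\in C^3(\T,\T)$, so that $\min|f'|>1$. We identify circle maps with their lifts to $\R$. A \emph{density} is a strictly positive $C^1$ function on $\T$ with integral one.

\begin{definition}\label{def:sto}
For $\delta\in\R$ and a strictly positive $\phi\in C^1(\T)$, let
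\[
g_\phi(x):=x+\delta\int_\T H(x,y)\frac{\phi(y)}{\int\phi}\,dy,\qquad F_\phi:=f\circ g_\phi ,
\]
and let $P_\phi$ be the transfer operator of $F_\phi$ with respect to Lebesgue measure. The STO is $\mc T\phi:=P_\phi\phi$.
\end{definition}

This is the operator of \cite{CGT}. It satisfies $\mc T(c\phi)=c\,\mc T\phi$ for $c>0$, so it is enough to study it on densities. Fix $\delta_0\in(0,1]$ so small that
\[
\lambda^{-1}:=(1-\delta_0\sup|\partial_1H|)\min|f'|>1 .
\]
From now on $|\delta|\le\delta_0$. Then $|F_\phi'|\ge\lambda^{-1}$ for every $\phi$, and the first three derivatives of $F_\phi$ are bounded in terms of $f$ and $H$ alone. In particular, $F_\phi$ is a diffeomorphism of $\R$. If $G$ is its inverse and $q=|\deg f|$, then
\begin{equation}\label{eq:P}
P_\phi w(y)=\sum_{j=1}^q w\big(G(y+j)\big)\,|G'(y+j)| .
\end{equation}
The operator $P_\phi$ preserves positivity, integrals, and the spaces $C^1(\T)$ and $C^2(\T)$.

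The next lemma will provide condition (B).

\begin{lemma}\label{lem:pert}
There is $C_0>0$, depending only on $f$ and $H$, with the following property. If $\psi,\xi$ are densities, $t\in[0,1]$ and $\phi=(1-t)\psi+t\xi$, then
\[
\|P_\phi w-P_\psi w\|_{C^1}\le C_0\,|\delta|\,t\,\|w\|_{C^2}\qquad\text{for all }w\in C^2(\T).
\]
\end{lemma}

\begin{proof}
We may assume $\delta\ne0$. For $s$ between $0$ and $\delta$, put
\[
\Phi(s,x):=f\Big(g_\psi(x)+s\int_\T H(x,y)(\xi-\psi)(y)\,dy\Big).
\]
Then $\Phi(s,\cdot)=F_\chi$ for the density $\chi=(1-s/\delta)\psi+(s/\delta)\xi$. So $|\partial_x\Phi|>1$, and the values $s=0$ and $s=\delta t$ give $F_\psi$ and $F_\phi$. Since $|s|\le1$ and $\int|\xi-\psi|\le2$, the partial derivatives of $\Phi$ of orders one to three are bounded in terms of $f$ and $H$.

Let $G(s,\cdot)$ be the inverse of $\Phi(s,\cdot)$. By the implicit function theorem $G$ is $C^3$, with $G_y=1/\partial_x\Phi$ and $G_s=-\partial_s\Phi/\partial_x\Phi$ evaluated at $(s,G)$. Differentiating these formulas twice shows that the partial derivatives of $G$ of orders one to three are also bounded in terms of $f$ and $H$. Hence
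\begin{align*}
\partial_s\big[w(G)G_y\big]&=w'(G)\,G_sG_y+w(G)\,G_{sy},\\
\partial_s\partial_y\big[w(G)G_y\big]&=w''(G)\,G_sG_y^2+w'(G)\,(2G_yG_{sy}+G_sG_{yy})+w(G)\,G_{syy}
\end{align*}
are bounded by a constant times $\|w\|_{C^2}$. Integrate from $s=0$ to $s=\delta t$ and use \eqref{eq:P}, noting that $G_y$ has constant sign.
\end{proof}

\section{Weakly Coupled Expanding Maps}

\subsection{The attracting fixed point}

For $a,\alpha>0$, consider the convex cones
\begin{align*}
\mc V_a&:=\{\phi\in C^1(\T):\ \phi>0,\ |\phi'|\le a\phi\},\\
U_{a,\alpha}&:=\{\phi\in\mc V_a\cap C^2(\T):\ |\phi''|\le\alpha\phi\}.
\end{align*}
The following statement contains \cite[Theorem 4.1]{CGT}, together with the contraction of the Hilbert metric through which attraction is expressed in its proof.

\begin{theorem}\label{thm:main}
Let $f\in C^3(\T,\T)$ be uniformly expanding and let $H\in C^3(\T\times\T,\R)$. There are $\tilde\delta,a,\alpha,C>0$ and $\theta\in(0,1)$ such that, for $|\delta|\le\tilde\delta$, the STO $\mc T$ maps $U_{a,\alpha}$ into itself and fixes a density $\phi_*\in U_{a,\alpha}$. This fixed point is attracting:
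\begin{itemize}
\item[i)] $\|\mc T^n\phi-\phi_*\|_{C^1}\le C\theta^n$ for every density $\phi\in\mc V_a$ and every $n\ge0$;
\item[ii)] for all $\phi,\psi\in U_{a,\alpha}$ and $n\ge1$,
\[
d_{\mc V_a}(\mc T\phi,\mc T\psi)\le\theta\,d_{\mc V_a}(\phi,\psi),\qquad
d_{\mc V_a}(\mc T^n\phi,\phi_*)\le-2\log(1-\theta^n).
\]
\end{itemize}
\end{theorem}

We first show that the operators $P_\phi$ map both cones into themselves with room to spare. We then turn this into condition (A) and apply Proposition \ref{prop:main}.

\begin{lemma}\label{lem:cones}
There are $\alpha>a>1$, depending only on $f$ and $H$, such that for every density $\phi$
\[
P_\phi\mc V_a\subset\mc V_{a-1},\qquad P_\phi U_{a,\alpha}\subset U_{a-1,\alpha-1}.
\]
\end{lemma}

\begin{proof}
Let $b=1/F_\phi'$. Then $|b|\le\lambda<1$, and $|b'|,|(bb')'|\le D$ for some $D\ge1$ depending only on $f$ and $H$. Differentiating \eqref{eq:P} gives $(P_\phi w)'=P_\phi\big((bw)'\big)$, so
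\[
(P_\phi w)'=P_\phi(bw'+b'w),\qquad
(P_\phi w)''=P_\phi\big(b^2w''+3bb'w'+(bb')'w\big).
\]
Since $P_\phi$ is positive, for any $a,\alpha>0$ we obtain
\begin{align}
|(P_\phi w)'|&\le(\lambda a+D)\,P_\phi w&&\text{if }w\in\mc V_a,\label{eq:first}\\
|(P_\phi w)''|&\le(\lambda^2\alpha+3Da+D)\,P_\phi w&&\text{if }w\in U_{a,\alpha}.\notag
\end{align}
Take $a=(D+1)/(1-\lambda)$ and $\alpha=(3Da+D+1)/(1-\lambda^2)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Take $a,\alpha$ from Lemma \ref{lem:cones}, and set
\[
R:=\alpha e^{a/2},\qquad r:=\frac{e^{-a/2}}{\alpha+1},\qquad
\tilde\delta:=\min\Big\{\delta_0,\frac{r}{2C_0R}\Big\}.
\]
Let $B$ and $K$ be the sets of densities in $\mc V_a$ and in $U_{a,\alpha}$. These are the bases of the two cones for $\ell(\phi)=\int\phi$, and both contain the constant $1$. By Lemma \ref{lem:cones}, every $P_\phi$ maps each of them into itself. Any $w\in B$ takes the value $1$ somewhere, so $e^{-a/2}\le w\le e^{a/2}$. It follows that $B$ is closed and bounded by $R$ in $C^1$, and that $K$ is closed and bounded by $R$ in $C^2$.

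\emph{Condition (A).} Let $w=P_\phi\xi$ with $\phi,\xi\in B$, and let $\|u\|_{C^1}\le r$. Then $w+u>0$, and Lemma \ref{lem:cones} gives
\[
a(w+u)-|w'+u'|\ge w-(a+1)r\ge0 .
\]
Hence $w+u\in\mc V_a$. If moreover $\xi\in K$ and $\|u\|_{C^2}\le r$, then also
\[
\alpha(w+u)-|w''+u''|\ge w-(\alpha+1)r\ge0,
\]
so $w+u\in U_{a,\alpha}$.

\emph{Condition (B).} If $|\delta|\le\tilde\delta$, $\psi\in K$ and $\phi\in B_t(\psi)$, then Lemma \ref{lem:pert} gives
\[
\|P_\phi\psi-P_\psi\psi\|_{C^1}\le C_0|\delta|\,tR\le rt/2 .
\]
Proposition \ref{prop:main} therefore applies with $X=C^1(\T)$ and $\mc V=\mc V_a$. It gives a fixed point $\phi_*\in B$ and part i), with $C=2R$ and $\theta=1-r/(2R)$. After rescaling $\phi$ and $\psi$ to densities, it also gives part ii), provided that $\phi_*\in K$.

\emph{Regularity of $\phi_*$.} Consider the constant family of operators equal to $P_{\phi_*}$, for which (B) is trivial. Proposition \ref{prop:main} for $\mc V_a\subset C^1(\T)$ shows that $\phi_*$ is the only fixed point of $P_{\phi_*}$ in $B$. The same proposition for $U_{a,\alpha}\subset C^2(\T)$, with $K$ as both the base and the invariant set, shows that $P_{\phi_*}$ has a fixed point in $K\subset B$. Hence $\phi_*\in K$.
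\end{proof}

\begin{remark}
Every density belongs to $\mc V_A$ for some $A$. By \eqref{eq:first}, $\mc T\mc V_A\subset\mc V_{\lambda A+D}$, and the iterates of $A\mapsto\lambda A+D$ tend to $D/(1-\lambda)<a$. So every orbit enters $\mc V_a$ after finitely many steps. With the same $\tilde\delta$, the fixed point $\phi_*$ thus attracts all strictly positive $C^1$ probability densities exponentially fast in $C^1$, and it is the only fixed point among them.
\end{remark}

\end{document}
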